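\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,esint,mdframed}
\usepackage[a4paper,margin=2.4cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{df}[thm]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\St}{\mathbb{S}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vc}[1]{\boldsymbol{#1}}
\newcommand{\bv}{\vc{v}}
\newcommand{\bu}{\vc{u}}
\newcommand{\bn}{\vc{n}}
\newcommand{\be}{\vc{e}}
\newcommand{\bq}{\vc{q}}
\newcommand{\bff}{\vc{f}}
\newcommand{\bxi}{\vc{\xi}}
\newcommand{\bet}{\vc{\eta}}
\newcommand{\bph}{\vc{\varphi}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
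\DeclareMathOperator{\di}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Activated Euler fluids in bounded containers]{Activated Euler fluids in bounded containers: well-posedness, and its failure at slipping walls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider three-dimensional flows of an incompressible fluid that is inviscid below a critical shear rate and whose stress grows like $(M-|\D\bv|)^{-1/a}$ near a limiting shear rate $M$. Bul\'i\v{c}ek and M\'alek proved that the periodic problem is well-posed for $a<1/2$ and proposed to extend this to bounded containers. We prove global well-posedness, with an integrable stress and the energy equality, for perfect slip and Navier's slip in smooth containers if $a<2/3$, and for no-slip in Lipschitz containers and periodic flows if $a\le 2$. The class of initial data is optimal. For axially invariant flows in pipes with slipping walls we find the exact range, which is $a\le1$. For every $a>1$ a weak solution can fail to exist, although the data are smooth and no external force acts. Under Navier's slip this happens for a constant initial velocity.
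\end{abstract}
\keywords{Activated Euler fluid, limiting shear rate, Navier's slip, weak solution, existence, uniqueness, stress concentration}
\maketitle

\section{Introduction}

\subsection{Statement of the problem and main result}
Hadamard's notion of well-posedness asks three things of an evolution problem: a solution for all times, its uniqueness, and its continuous dependence on the initial state. For an internal flow, the answer depends on \emph{two} constitutive choices. One describes the friction in the bulk and the other the interaction with the wall. This paper concerns a fluid for which the second choice can decide the matter.

The velocity $\bv$, the kinematic pressure $p$ and the extra stress $\St$ of an incompressible fluid satisfy
\begin{equation}\label{eq}
\di\bv=0,\qquad \partial_t\bv+[\nabla\bv]\bv-\di\St=-\nabla p .
\end{equation}
It has been known since the work of Ladyzhenskaya \cite{La} that \eqref{eq} becomes well-posed in three dimensions if one adds to the Newtonian stress a term growing fast enough with $\D\bv:=\frac12(\nabla\bv+(\nabla\bv)^{\mathrm T})$. The \emph{activated Euler fluids} of Blechta, M\'alek and Rajagopal \cite{BMR} have no viscosity at all until $|\D\bv|$ reaches a threshold $m$. Bul\'i\v{c}ek and M\'alek \cite{BM} singled out the response
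\begin{equation}\label{law}
\St=\St(\D\bv):=\sigma\frac{(|\D\bv|-m)_+}{(M^a-|\D\bv|^a)^{1/a}}\frac{\D\bv}{|\D\bv|},\qquad |\D\bv|<M.
\end{equation}
They showed that the spatially periodic problem has a unique weak solution if $0<a<1/2$ and $\|\D\bv_0\|_\infty<m$. In their concluding section they set the task of treating bounded containers with the no-slip condition
\begin{equation}\label{noslip}
\bv=\vc0\quad\text{on }\partial\Omega,
\end{equation}
or with the slip condition
\begin{equation}\label{slip}
\bv\cdot\bn=0,\qquad (\St\bn)_\tau+\gamma\bv=\vc0\quad\text{on }\partial\Omega .
\end{equation}
Here $\bn$ is the outer normal, $\gamma=0$ is perfect slip and $\gamma>0$ is Navier's slip.

We prove well-posedness for all three boundary conditions, in each case for a range of $a$ larger than $(0,1/2)$. We also show that \emph{the boundary conditions are not interchangeable}. For $1<a\le2$ the no-slip problem is always well-posed, whereas the slip problem may have no weak solution.

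Three comments relate these results to earlier work. First, the energy controls $\St$ only in $L^1$, so the stresses of approximate solutions may concentrate. This difficulty is familiar from limiting strain elasticity. Beck, Bul\'i\v{c}ek, M\'alek and S\"uli \cite{BBMS} dealt with it in the interior by renormalization, and their solutions carry an additional measure on the Neumann boundary. Bul\'i\v{c}ek, Hru\v{s}ka and M\'alek \cite{BHM} treated periodic parabolic problems for all $a>0$. These problems have no pressure. We take from them the idea of cutting off the region of large stress. To accommodate the pressure, we also truncate the eigenvalues of the Cauchy stress. The exponent $a=2$ in this argument corresponds to the threshold $\mu=3$ for $\mu$-elliptic functionals of linear growth, see \cite{Bi,BEG}.

Second, the exponent $a=1$ has a steady scalar forerunner. Beck, Bul\'i\v{c}ek and Maringov\'a \cite{BBM} characterized the radial integrands of linear growth whose Dirichlet problem has Lipschitz solutions on arbitrary regular domains. In the plane, after passing to a stream function, their condition corresponds to $a\le1$. Barrier arguments are not available for \eqref{eq}. Our existence proof for slipping walls instead estimates the size of the set where the stress can concentrate, and our counterexamples rest on an inequality of Pohozaev type.

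Third, we use a variational inequality as an intermediate concept of solution. This is the usual formulation for ``thick'' fluids, which are subject to a constraint on $|\D\bv|$. See Rodrigues and Santos \cite{RS}, who also treat the inviscid case. The inequality says nothing about whether the function $\St(\D\bv)$ balances the momentum, and most of our work goes into that question.

\section{Formulation of the problem and of the main result}

Let $L,T,\sigma,a>0$ and $0<m<M<\infty$. Let $\Omega$ be a connected open subset of the torus $(\R/L\mathbb Z)^3$ with Lipschitz, possibly empty, boundary, and let $Q:=(0,T)\times\Omega$. Since $L$ is arbitrary, this includes all bounded Lipschitz domains of $\R^3$. It also includes the periodic problem and the \emph{pipes} $\Omega=\cO\times(\R/L\mathbb Z)$, where $\cO$ is a bounded planar domain. Smooth always means $C^\infty$. We study \eqref{eq}--\eqref{law} in $Q$ with $\bv(0)=\bv_0$ and with either \eqref{noslip} or \eqref{slip}.

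\begin{mdframed}
\emph{The problem is well-posed for $a\le2$ if the fluid adheres to the wall, and for $a<2/3$ if it slips along a smooth wall. For axially invariant flows with slip, it is well-posed in all smooth pipes if and only if $a\le1$.}
\end{mdframed}

We write $\|\cdot\|_q$ and $\|\cdot\|_{k,q}$ for the Lebesgue and Sobolev norms, $(\cdot,\cdot)$ and $(\cdot,\cdot)_{\partial\Omega}$ for the integrals of scalar products over $\Omega$ and $\partial\Omega$, and $\vc b\odot\vc c:=\frac12(\vc b\otimes\vc c+\vc c\otimes\vc b)$. Let $V$ be the space of solenoidal fields in $W^{1,2}(\Omega)^3$ with zero trace in the case \eqref{noslip}, and with zero normal trace in the case \eqref{slip}. In the former case we put $\gamma=0$. The set
\[
\K:=\{\bu\in V;\ |\D\bu|\le M\text{ a.e.}\}
\]
is convex and closed in $L^2$. By Korn's inequality,
\begin{equation}\label{korn}
\|\bu\|_\infty+\|\bu\|_{1,q}\le C_q(M+\|\bu\|_2)\qquad\text{for all }\bu\in\K,\ q<\infty.
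\end{equation}
We write \eqref{law} as $\St(\D)=\nu(|\D|)\D$ and set
\[
F(s):=\int_0^s r\nu(r)\dd r,\qquad s\in[0,M].
\]
Then $F(M)$ is finite exactly when $a>1$.

\begin{df}
Let $\bv\in W^{1,2}(0,T;L^2(\Omega)^3)$ satisfy $\bv(0)=\bv_0$, $\bv(t)\in\K$ for all $t$, $|\D\bv|<M$ a.e.\ in $Q$, and $\St(\D\bv)\in L^1(Q)$. For $\bph\in V$ with $\D\bph\in L^\infty$ put, at time $t$,
\[
g_t(\bph):=-(\partial_t\bv+[\nabla\bv]\bv,\bph)-\gamma(\bv,\bph)_{\partial\Omega},\qquad
\ell_t(\bph):=g_t(\bph)-(\St(\D\bv),\D\bph).
\]
We call $\bv$ a \emph{weak solution} if $\ell_t=0$ for a.a.\ $t$. We call it a \emph{variational solution} if, for a.a.\ $t$,
\begin{equation}\label{VI}
\ell_t(\bph)\le\ell_t(\bv(t))\qquad\text{for all }\bph\in\K .
\end{equation}
\end{df}

For periodic flows this is the weak solution of \cite{BM}, with the strict bound on $|\D\bv|$ understood pointwise a.e., as in the existence proof there. Since $\K=-\K$, \eqref{VI} gives
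\begin{equation}\label{ellbound}
M|\ell_t(\bph)|\le\ell_t(\bv(t))\,\|\D\bph\|_\infty .
\end{equation}
Thus a variational solution is a weak solution if and only if $\ell_t(\bv(t))=0$ for a.a.\ $t$. This is the energy equality
\begin{equation}\label{energy}
\frac12\|\bv(t)\|_2^2+\int_0^t\Big((\St(\D\bv),\D\bv)+\gamma(\bv,\bv)_{\partial\Omega}\Big)=\frac12\|\bv_0\|_2^2,\qquad t\in[0,T].
\end{equation}

\begin{thm}\label{main}
Let $a>0$ and
\begin{equation}\label{data}
\bv_0\in\K,\qquad F(|\D\bv_0|)\in L^1(\Omega).
\end{equation}
Then there is exactly one variational solution, and any two variational solutions satisfy
\begin{equation}\label{stab}
\|\bv^1(t)-\bv^2(t)\|_2\le e^{Mt}\|\bv^1(0)-\bv^2(0)\|_2 .
\end{equation}
The variational solution is a weak solution in each of the following cases:
\begin{itemize}
\item[(A)] $\partial\Omega$ is empty, or it is Lipschitz and \eqref{noslip} is imposed, and $a\le2$;
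\item[(B)] $\partial\Omega$ is smooth, \eqref{slip} is imposed with any $\gamma\ge0$, and $a<2/3$;
\item[(C)] $\Omega$ is a smooth pipe, \eqref{slip} is imposed with any $\gamma\ge0$, $\bv_0$ does not depend on $x_3$, and $a\le1$.
\end{itemize}
\end{thm}

Condition \eqref{data} holds for every $\bv_0\in V$ with $\|\D\bv_0\|_\infty<M$. It is also necessary. Indeed, \eqref{VI} shows that $-\partial_t\bv-[\nabla\bv]\bv\in L^2(Q)$ is a subgradient at $\bv$ of the convex functional $\int_\Omega F(|\D\bv|)+\frac\gamma2(\bv,\bv)_{\partial\Omega}$ on $\K$. By the chain rule \cite[Lemme 3.3]{Br}, this functional is absolutely continuous on $[0,T]$ along $\bv$, and so it is finite at $t=0$.

The range in (C) is exact, both for Navier's slip and for perfect slip.

\begin{thm}\label{counter}
Let $a>1$, let $\sigma$, $m$, $M$ be arbitrary, let $L=10$, and impose \eqref{slip}.
\begin{itemize}
\item[(i)] There is a smooth pipe with the following property. For every $\gamma>0$ there is $C$ such that no weak solution with $\bv_0=U\be_3$ exists on $(0,T)$ if $U\min\{T,1\}>C$.
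\item[(ii)] Let $\gamma=0$ and $T>0$. There are a smooth pipe and a smooth $\bv_0=w_0(x_1,x_2)\be_3$ with $\|\D\bv_0\|_\infty<M$ for which no weak solution exists on $(0,T)$.
\end{itemize}
\end{thm}

We do not decide whether (B) holds for $2/3\le a\le1$, nor whether (A) holds for $a>2$.

Section~\ref{s3} proves uniqueness. Section~\ref{s4} constructs the variational solution and settles (A). Section~\ref{s5} settles (B) and (C), and Section~\ref{s6} proves Theorem~\ref{counter}. Concluding remarks follow, and some algebraic facts are collected in the Appendix.

\section{Proof of uniqueness}\label{s3}

The argument is that of \cite{BM}. Let $\bv^1,\bv^2$ be variational solutions and $\vc w:=\bv^1-\bv^2$. Use each solution as the test function in the inequality \eqref{VI} for the other, and add. The terms with $\St$ and $\gamma$ have a favourable sign by \eqref{mono}, so
\[
\frac12\ddt\|\vc w\|_2^2\le-(\vc w\otimes\vc w,\D\bv^2)\le M\|\vc w\|_2^2 .
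\]
This gives \eqref{stab}. In particular, a solution in a pipe is independent of $x_3$ if $\bv_0$ is.

\section{Approximations and their properties}\label{s4}

\subsection{First uniform estimates}
Put $\nu:=\infty$ on $[M,\infty)$, $\nu_n:=\min\{\nu,n\}+1/n$ and $\St_n(\D):=\nu_n(|\D|)\D$. The map $\St_n$ is Lipschitz and strongly monotone. Let $\Pi$ be the $L^2$-projection onto $\K$. It is a contraction with $\Pi\vc0=\vc0$. We look for $\bv^n\in W^{1,2}(0,T;L^2)\cap L^\infty(0,T;V)$ with $\bv^n(0)=\bv_0$ and
\begin{equation}\label{app}
(\St^n,\D\bph)+\gamma(\bv^n,\bph)_{\partial\Omega}=(\bff^n,\bph)\qquad\text{for all }\bph\in V\text{ and a.a. }t,
\end{equation}
where
\[
\D^n:=\D\bv^n,\quad \mu_n:=\nu_n(|\D^n|),\quad \St^n:=\mu_n\D^n,\quad \bff^n:=-\partial_t\bv^n-[\nabla\bv^n]\Pi\bv^n .
\]
The estimates below hold for the Galerkin approximations in a basis of $V$ whose first element spans $\bv_0$. Hence the existence of $\bv^n$ follows in the standard way from the Aubin--Lions lemma and Minty's method.

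Test by $\bv^n$. We have $\mu_n\le1$ where $|\D^n|\le m$, and $\mu_n\ge n$ where $|\D^n|\ge M$. Using also \eqref{korn}, we get
\begin{equation}\label{est1}
\sup_t\big(\|\bv^n\|_2+\|\Pi\bv^n\|_\infty\big)+\int_Q\mu_n(1+|\D^n|^2)+n\int_{\{|\D^n|\ge M\}}|\D^n|^2\le C .
\end{equation}
In particular $\nabla\bv^n$ is bounded in $L^2(Q)$. Next, test by $\partial_t\bv^n$. The potential $F_n(s):=\int_0^sr\nu_n(r)\dd r$ satisfies $F_n\le F+M^2$ on $[0,M]$ and $F_n(s)\ge\frac12(s^2-M^2)$. So \eqref{data} gives
\begin{equation}\label{est2}
\sup_t\|\bv^n\|_{1,2}+\|\partial_t\bv^n\|_{L^2(Q)}+\|\bff^n\|_{L^2(Q)}\le C .
\end{equation}

\subsection{The limit $n\to\infty$}
Along a subsequence, $\bv^n\to\bv$ weakly in $L^2(0,T;V)$ and strongly in $C([0,T];L^2)$ and in $L^2((0,T)\times\partial\Omega)$. By \eqref{est1}, $\bv(t)\in\K$. Therefore $\Pi\bv^n\to\bv$, and $\bff^n\rightharpoonup-\partial_t\bv-[\nabla\bv]\bv$ in $L^2(Q)$.

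For $\lambda\in(0,1)$ let $e_{n,\lambda}:=(\St^n-\St_n(\lambda\D\bv))\cdot(\D^n-\lambda\D\bv)\ge0$. Testing \eqref{app} by $\bv^n-\lambda\bv$, we find
\[
0\le\lim_{n\to\infty}\int_Qe_{n,\lambda}=(1-\lambda)\Big(\int_0^Tg_t(\bv)\dd t-\int_Q\St(\lambda\D\bv)\cdot\D\bv\Big).
\]
Monotone convergence as $\lambda\to1$ shows that $|\D\bv|<M$ a.e.\ and that $\mu:=\nu(|\D\bv|)\in L^1(Q)$. Moreover, along a further subsequence there are $\lambda_n\to1$ with $e_{n,\lambda_n}\to0$ a.e.

Both terms in \eqref{mono} then tend to zero a.e. As $s\nu(s)$ increases strictly on $[m,M)$, the first term gives $\max\{|\D^n|,m\}\to\max\{|\D\bv|,m\}$. The second then gives $\D^n\to\D\bv$ where $|\D\bv|>m$. Hence, with $\St:=\St(\D\bv)$,
\begin{equation}\label{ae}
\mu_n\to\mu,\qquad\St^n\to\St,\qquad\St^n\cdot\D^n\to\St\cdot\D\bv\qquad\text{a.e. in }Q .
\end{equation}

Let $\bph\in\K$. Then $\St^n\cdot(\D^n-\lambda\D\bph)\ge-(1+\nu(\lambda M))M^2$. Test \eqref{app} by $\bv^n-\lambda\bph$, integrate over an arbitrary time interval, apply Fatou's lemma, and let $\lambda\to1$. This gives $\ell_t(\bv-\bph)\ge0$ for a.a.\ $t$. The exceptional set can be chosen independently of $\bph$, because $\K$ is separable in $W^{1,2}$ and $\ell_t$ is continuous on $\K$ in this topology. Thus $\bv$ is a variational solution.

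The next three subsections prove the following statement, which is valid for every boundary condition.

\begin{prop}\label{interior}
If $a\le2$, then for a.a.\ $t$ we have $\ell_t(\bph)=0$ for all solenoidal $\bph\in C_c^\infty(\Omega)^3$.
\end{prop}

\subsection{Spatial derivative estimates}
At a fixed time, \eqref{app} is a Stokes system with a Lipschitz, strongly monotone stress and a right-hand side in $L^2$. By de Rham's theorem and interior difference quotients, $\bv^n\in L^2(0,T;W^{2,2}_{loc})$, and there is $p^n\in L^2(0,T;W^{1,2}_{loc})$ such that
\begin{equation}\label{strong}
\di\T^n=-\bff^n,\qquad\T^n:=\St^n-p^n\I .
\end{equation}
A uniform local estimate must avoid both the pressure and the product of $\St^n$ with the vorticity. Let $\zeta=\eta^2$ with $\eta\in C_c^\infty(\Omega)$. For a smooth solenoidal $\bu$ put
\[
\mathcal L\bu:=\zeta\Delta\bu-\nabla(\bu\cdot\nabla\zeta)+2[\nabla^2\zeta]\bu-(\Delta\zeta)\bu .
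\]
With summation over $k$,
\begin{align*}
\partial_j(\mathcal L\bu)_i={}&\zeta\Delta\partial_ju_i+\partial_j\zeta\,\Delta u_i-\partial_k\zeta\,\partial_{ij}u_k-\Delta\zeta\,\partial_ju_i\\
&+(\partial_{ik}\zeta\,\partial_ju_k-\partial_{jk}\zeta\,\partial_iu_k)+u_k\partial_{ijk}\zeta-u_i\partial_j\Delta\zeta .
\end{align*}
The trace vanishes and the bracket is skew-symmetric. Since $|\nabla^2\bu|\le C|\nabla\D\bu|$, integration by parts gives
\[
\int_\Omega\zeta\nabla\St^n\cdot\nabla\D\bu\le(\di\St^n,\mathcal L\bu)+C\int_{\supp\eta}|\St^n|\big(|\eta||\nabla\D\bu|+|\D\bu|+|\bu|\big).
\]
By mollification we may take $\bu=\bv^n$. Then $(\di\St^n,\mathcal L\bv^n)=-(\bff^n,\mathcal L\bv^n)$. Up to terms bounded by $C(1+\|\bff^n\|_2)$, this equals
\[
-\frac12\ddt\int_\Omega\zeta|\nabla\bv^n|^2-\int_\Omega\zeta\,\D(\Pi\bv^n)\cdot(\nabla\bv^n)^{\mathrm T}\nabla\bv^n .
\]
Its time integral is bounded, by \eqref{est2} and $|\D(\Pi\bv^n)|\le M$.

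To control $|\St^n||\bv^n|$ we use $\Delta\bv^n=2\di\D^n$. On a small ball $B$ with $2B\Subset\Omega$ it gives
\[
|\bv^n(x)|\le C\|\bv^n\|_{1,2}+C\int_{2B}|\D^n(z)||x-z|^{-2}\dd z .
\]
Splitting $|\D^n|$ at the level $M$ and using \eqref{est1}, we get $|\bv^n|\le C+z_n$ with $\int_0^T\!\int_Bz_n^2\le C/n$. As $\mu_n\le n+1$, it follows that $\int_0^T\!\int_B\mu_n|\bv^n|^2\le C$.

Young's inequality and \eqref{coerc} now yield
\begin{equation}\label{est3}
\int_Q\zeta\Big(\mu_n|\nabla\D^n|^2+\frac{|\nabla\mu_n|^2}{(1+\mu_n)^{1+a}}\Big)\le C .
\end{equation}
For $a\le2$, the Cauchy--Schwarz inequality and \eqref{est1} give
\begin{equation}\label{est4}
\int_Q\zeta\,|\nabla\log(1+\mu_n)|\le C .
\end{equation}

\subsection{The pressure}
Let $B$ be as above and let $\Delta^{-1}$ denote the Newtonian potential. On $2B$ write
\[
p^n=\Delta^{-1}\di\di(1_{2B}\St^n)+\Delta^{-1}\di(1_{2B}\bff^n)+p_h .
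\]
By the Calder\'on--Zygmund theorem, the first two terms are bounded in weak-$L^1(B)$ by $CN_n$, where $N_n:=\|\St^n\|_1+\|\bff^n\|_2$. The function $p_h$ is harmonic. Convolving \eqref{strong} with a fixed radial mollifier therefore gives $|\nabla p_h|\le CN_n$ on $B$.

So $p^n-c_B$ is bounded by $CN_n$ in weak-$L^1(B)$, where $c_B$ is the value of $p_h$ at the centre. The constants of two overlapping balls then differ by at most $CN_n$. Since $\Omega$ is connected, we can subtract a function of time from $p^n$ so that, for every compact $E\subset\Omega$,
\begin{equation}\label{tight}
\big|\{(t,x)\in(0,T)\times E;\ |\T^n|>k\}\big|\le C_E/k .
\end{equation}

\subsection{Truncation of the Cauchy stress}
Fix $\beta\in C_c^\infty(\R)$ with $\beta(s)=s$ for $|s|\le2$. Let $\beta_k(s):=k\beta(s/k)$ act on symmetric matrices through their eigenvalues. In
\[
\partial_l\T^n=(\partial_l\mu_n\,\D^n-\partial_lp^n\,\I)+\mu_n\partial_l\D^n
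\]
the bracket commutes with $\T^n$. Lemma~\ref{matrix} therefore gives $|\partial_l\beta_k(\T^n)-\beta_k'(\T^n)\partial_l\T^n|\le C\mu_n|\nabla\D^n|$. With \eqref{strong} we obtain
\begin{equation}\label{ren}
|\di\beta_k(\T^n)+\bff^n|\le C\big(|\bff^n|+\mu_n|\nabla\D^n|\big)1_{\{|\T^n|>k\}} .
\end{equation}
Let $\bph\in C_c^\infty(Q)^3$ be solenoidal. We have $\beta_k(-p^n\I)\cdot\D\bph=0$, and the matrix functions $\beta_k$ are uniformly Lipschitz. Hence also
\begin{equation}\label{ren2}
|(\beta_k(\T^n)-\St^n)\cdot\D\bph|\le C|\St^n|1_{\{|\T^n|>k\}} .
\end{equation}

Put $\chi_j(s):=\min\{1,(2-j^{-1}\log(1+s))_+\}$. If $n>e^{2j}$, then $|\D^n|\le M$ wherever $\chi_j(\mu_n)\ne0$. Multiply $\di\beta_k(\T^n)+\bff^n$ by $\chi_j(\mu_n)\bph$ and integrate by parts. By \eqref{est4}, the term containing $\nabla\chi_j(\mu_n)$ is at most $Ck/j$. With $A_{n,k}:=\supp\bph\cap\{|\T^n|>k\}$, the bounds \eqref{ren}, \eqref{ren2} and \eqref{est3} give
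\[
\Big|\int_Q\chi_j(\mu_n)(\St^n\cdot\D\bph-\bff^n\cdot\bph)\Big|\le C\Big(\int_{A_{n,k}}\big(1+\chi_j(\mu_n)\mu_n\big)\Big)^{1/2}+\frac{Ck}j .
\]
For fixed $j$, the functions $\chi_j(\mu_n)$, $\chi_j(\mu_n)\mu_n$ and $\chi_j(\mu_n)\St^n$ converge boundedly a.e.\ by \eqref{ae}. Using \eqref{tight}, we get
\[
\Big|\int_Q\chi_j(\mu)\big(\St\cdot\D\bph+(\partial_t\bv+[\nabla\bv]\bv)\cdot\bph\big)\Big|\le C\sup_{|A|\le C/k}\Big(\int_A(1+\mu)\Big)^{1/2}+\frac{Ck}j .
\]
Let $j\to\infty$ and then $k\to\infty$. Since $\mu\in L^1(Q)$, the right-hand side tends to zero. Proposition~\ref{interior} follows.

\subsection{Proof of Theorem~\ref{main} in case (A)}
Fix $t$. It suffices to approximate $\bv=\bv(t)$ in $W^{1,2}$ by solenoidal fields in $C_c^\infty(\Omega)^3$ with uniformly bounded symmetric gradients. Dominated convergence and Proposition~\ref{interior} then give $\ell_t(\bv)=0$.

Let $\omega_\eps(x)=\eps^{-3}\omega(|x|^2/\eps^2)$ be a standard mollifier supported in $\{|x|\le\eps\}$. If there is no boundary, we take $\omega_\eps*\bv$. Otherwise extend $\bv$ by zero. As $\partial\Omega$ is Lipschitz, there are a finite smooth partition of unity $\{\psi_i\}$ near $\overline\Omega$ and vectors $\vc b_i$ such that
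\[
\vc z_\eps:=\sum_i\omega_\eps*(\psi_i\bv)(\cdot-\eps\vc b_i)\in C_c^\infty(\Omega)^3\qquad\text{for small }\eps.
\]
Then $\vc z_\eps\to\bv$ in $W^{1,2}$ and $\D\vc z_\eps$ is bounded. Since $\di(\psi_i\bv)=\bv\cdot\nabla\psi_i\in W^{1,4}$, we also have $\di\vc z_\eps\to0$ in $W^{1,4}$.

Bogovski\u{\i}'s construction \cite[Section III.3]{Ga}, which is local and applies on the torus as well, provides $\vc y_\eps\in C_c^\infty(\Omega)^3$ with $\di\vc y_\eps=\di\vc z_\eps$ and $\|\vc y_\eps\|_{2,4}\le C\|\di\vc z_\eps\|_{1,4}$. Thus $\vc y_\eps\to\vc0$ in $C^1$, and $\vc z_\eps-\vc y_\eps$ is the required approximation.

\section{Slipping walls}\label{s5}

We now consider the cases (B) and (C). In case (B) fix $\kappa\in(0,1/2)$ with $2(1-\kappa)\ge3a$. In case (C) let $\kappa=0$. For small $\eps>0$ put
\[
\Lambda:=\eps^{-\kappa},\qquad h:=\sqrt\eps .
\]
Constants do not depend on $\eps$ or $t$. The function $\mathcal N(t):=1+\|\partial_t\bv\|_2+\|\St\|_1$ is integrable over $(0,T)$.

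\subsection{The missing stress}
By \eqref{ellbound} and the Hahn--Banach theorem, for a.a.\ $t$ there is a measure $\Sigma=\Sigma_t$ on $\overline\Omega$, with values in the traceless symmetric matrices, such that
\begin{equation}\label{Sigma}
\ell_t(\bph)=\int\D\bph\cdot\mathrm d\Sigma\quad\text{for }\bph\in V\cap C^1(\overline\Omega)^3,\qquad M|\Sigma|(\overline\Omega)\le\ell_t(\bv)\le C\mathcal N(t).
\end{equation}
In case (C) we only use fields independent of $x_3$. Then $\Sigma$ is taken to be a measure on $\overline\cO$ with $\Sigma_{33}=0$. No measurability of $\Sigma_t$ in $t$ will be needed.

Our aim is to prove that $\Sigma=0$. We test \eqref{Sigma} by a regularization of $\bv$ that averages over distances $\eps$ across the wall and, in case (B), over the much longer distances $h$ along it.

\subsection{Smoothing across the wall}
Near the wall write $x=x'-r\bn(x')$ with $x'\in\partial\Omega$. Let $J(x',r)$ be the Jacobian of these coordinates and put $y:=\int_0^rJ(x',s)\dd s$. In the coordinates $(x',y)$ the Lebesgue measure is $\mathrm d\mathcal H^2(x')\dd y$. Hence the reflection $R:(x',y)\mapsto(x',-y)$ preserves volume. On the wall, $\nabla y=-\bn$ and $\nabla R=\I-2\bn\otimes\bn$. We extend $y$ to a smooth function that is positive in $\Omega$.

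Scalar functions on $\Omega$ are extended evenly by means of $R$. If $x$ and $z$ are within $C\eps$ of the wall and of each other, then $|Rx-Rz|=|x-z|+O(\eps^2)$. Changing variables, we see that $k_\eps:=\omega_\eps*1_\Omega$ satisfies $k_\eps+k_\eps\circ R\le1+C\eps$ near the wall. Consequently
\begin{equation}\label{mass}
\int_\Omega\omega_\eps*f\le(1+C\eps)\int_\Omega f\qquad\text{for all }f\ge0 .
\end{equation}

\begin{lemma}\label{across}
Let $\bv=\bv(t)$ and $d:=\max\{|\D\bv|,m\}$. There are fields $\bv_\eps\in V\cap C^\infty(\overline\Omega)^3$ such that $\bv_\eps\to\bv$ in $W^{1,2}$ and
\begin{equation}\label{veps}
\|\bv_\eps-\bv\|_2+\|\bv_\eps-\bv\|_{L^2(\partial\Omega)}\le C\eps\Lambda,\qquad|\D\bv_\eps|\le\omega_\eps*d+C\eps\Lambda\quad\text{in }\overline\Omega .
\end{equation}
In case (B), $\|\bv_\eps\|_{C^1}\le C\Lambda$. In case (C), $\bv_\eps$ does not depend on $x_3$.
\end{lemma}

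\begin{proof}
Extend $\bv$ across the wall by $\bv(Rx):=[\nabla R(x)]\bv(x)$. The traces agree because $\bv\cdot\bn=0$. So the extension is solenoidal, and it is bounded in each $W^{1,q}$, $q<\infty$. We claim that
\begin{equation}\label{morrey}
\fint_{B(x,10\eps)}|\nabla\bv|^4\le C\Lambda^4,\qquad\operatorname*{osc}_{B(x,10\eps)}\bv\le C\eps\Lambda\qquad\text{for }x\in\partial\Omega .
\end{equation}
The second bound follows from the first by Morrey's inequality. In case (B) the first follows from H\"older's inequality.

In case (C), $\nabla v_3$ is bounded. Apply the scale-invariant Korn and Morrey inequalities to $\bv'=(v_1,v_2)$ on $\cO\cap B(x,r)$, where $r=20\eps$. They give a constant skew $2\times2$ matrix $\W$ with $\fint|\nabla\bv'-\W|^4\le C$ and $|\bv'(z)-\bv'(x)-\W(z-x)|\le Cr$. Take $z\in\partial\cO$ with $|z-x|=r/2$ and multiply by $\bn(x)$. Impermeability gives $\bv'(x)\cdot\bn(x)=0$ and $|\bv'(z)\cdot\bn(x)|\le Cr$. Hence $|\W|\le C$, and \eqref{morrey} is proved.

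The function $\phi:=\bv\cdot\nabla y$ is odd under $R$. By \eqref{morrey}, $|\phi|\le C\eps\Lambda$ within $10\eps$ of the wall. The matrix $\mathbb G:=(\nabla R)^{\mathrm T}\nabla R$ has the form $\I+y\mathbb G_1$ with $\mathbb G_1$ smooth, and
\[
2(\nabla R)^{\mathrm T}(\D\bv\circ R)\nabla R=\mathbb G\nabla\bv+(\nabla\bv)^{\mathrm T}\mathbb G+(\bv\cdot\nabla)\mathbb G .
\]
Thus $|\D\bv|\le d+C|y|(1+|\nabla\bv|)+C|\phi|$ outside $\Omega$. It follows that $\omega_\eps*\bv$ has all the asserted properties, except that its normal trace $b$ need not vanish.

For $x\in\partial\Omega$, the oddness of $\phi$ gives
\[
-b(x)=\frac12\int\big(\omega_\eps(x-z)-\omega_\eps(x-Rz)\big)\phi(z)\dd z+\int\omega_\eps(x-z)\big(\nabla y(x)-\nabla y(z)\big)\cdot\bv(z)\dd z .
\]
The smooth function $|x-Rz|^2-|x-z|^2$ is $O(|x-z|^3)$ for $x\in\partial\Omega$. Hence the tangential $x$-derivatives of order $j\le2$ of both kernels are $O(\eps^{-2-j})$, and they are supported in $|x-z|\le2\eps$. To estimate the second integral near a point $x_0$, replace $\bv(z)$ by $\bv(z)-\bv(x_0)$. This changes it by $(\nabla y-\omega_\eps*\nabla y)\cdot\bv(x_0)$, which is $O(\eps^2)$ in $C^2$. We conclude that
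\[
\|b\|_{C^j(\partial\Omega)}\le C\eps^{2-j}\Lambda,\qquad j=0,1,2 .
\]

Since $\int_{\partial\Omega}b=0$, there is a harmonic function $\pi$ with $\partial_{\bn}\pi=b$. The Schauder estimates and interpolation give
\[
\|\nabla\pi\|_{C^{j,1/2}}\le C\|b\|_{C^{j,1/2}}\le C\eps^{3/2-j}\Lambda,\qquad j=0,1.
\]
Interpolating once more, $\|\nabla\pi\|_{C^1}\le C\eps\Lambda$. We set $\bv_\eps:=\omega_\eps*\bv-\nabla\pi$.
\end{proof}

\subsection{Smoothing along the wall}
This subsection concerns case (B). We replace tangential translations by volume-preserving flows. A flow that is not rigid converts part of the vorticity into shear, and we select the flows so that this effect cancels on the wall. A smooth field on $\overline\Omega$ is called \emph{tangent} if its normal trace vanishes.

\begin{lemma}\label{fields}
There are solenoidal tangent fields $\bxi_1,\dots,\bxi_N$ with the following properties.
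\begin{itemize}
\item[(i)] Every tangent field equals $\sum_ic_i\bxi_i$ with $c_i\in C^\infty(\overline\Omega)$. The $c_i$ can be chosen to depend linearly on the field and smoothly on parameters.
\item[(ii)] $\sum_i\bxi_i\otimes\D\bxi_i=0$ on $\partial\Omega$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\mathbb P:=\I-\bn\otimes\bn$. On the wall consider the fields
\[
\bet=\cos(2\pi x_j/L)\,\mathbb P\be_i\quad\text{and}\quad\bet=\sin(2\pi x_j/L)\,\mathbb P\be_i,\qquad i,j=1,2,3,
\]
and write $\D_\tau\bet:=\mathbb P(\D\bet)\mathbb P$. We have $\D_\tau(\mathbb P\be_i)=-n_i\nabla_\tau\bn$ and $\sum_in_i\mathbb P\be_i=\vc0$. Together with $\cos^2+\sin^2=1$, this gives $\sum\bet\otimes\D_\tau\bet=0$, where the sum runs over all these fields.

Extend each $\bet$ to a smooth solenoidal field $\bxi$, for instance by solving the Stokes problem. Adding $\curl(y^2\vc A)$ leaves the trace unchanged and changes $\mathbb P(\D\bxi)\bn$ by $\bn\times\vc A$. So we can arrange that $\mathbb P(\D\bxi)\bn=\vc0$. Then $\D\bxi=\D_\tau\bet-(\operatorname{tr}\D_\tau\bet)\bn\otimes\bn$ on the wall, and (ii) follows.

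Near $x^0\in\partial\Omega$ take coordinates $(s_1,s_2,y)$. Each tangent field is a unique smooth combination of $\partial_{s_1}$, $\partial_{s_2}$ and $y\partial_y$. For $\bxi$, the coefficients at $x^0$ are the components of $\bet(x^0)$ and the number $-\di_\tau\bet(x^0)$. The values $\bet(x^0)$ span the tangent plane. Moreover, the linear combination $\sum_i\sin(2\pi(x_i-x_i^0)/L)\mathbb P\be_i$ vanishes at $x^0$ and has nonzero surface divergence there. Hence three of our fields form a basis of the tangent fields near $x^0$.

We add finitely many compactly supported solenoidal fields that span $\R^3$ at the remaining points. A partition of unity then gives (i).
\end{proof}

For $\theta$ in the unit ball of $\R^N$, let $\Phi_\theta$ be the flow of $\bxi_\theta:=\sum_i\theta_i\bxi_i$ at time $h$. It is a volume-preserving diffeomorphism of $\overline\Omega$ with inverse $\Phi_{-\theta}$, and $\nabla\Phi_\theta=\I+h\nabla\bxi_\theta+O(h^2)$ in $C^1$. With averages taken over the unit ball, define
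\[
f^\theta:=f\circ\Phi_\theta,\qquad\langle f\rangle:=\fint f^\theta\dd\theta,\qquad\Phi_\theta^*\bu:=[\nabla\Phi_\theta]^{-1}\bu^\theta,\qquad\A\bu:=\fint\Phi_\theta^*\bu\dd\theta .
\]
The operators $\Phi_\theta^*$ and $\A$ map $V$ into $V$. They are uniformly bounded on $L^2(\Omega)$ and on $L^2(\partial\Omega)$.

\begin{lemma}\label{along}
For $\bu=\bv_\eps$ we have $|\D\A\bu|^2\le\langle|\D\bu|^2\rangle+C\eps\Lambda$ in $\overline\Omega$.
\end{lemma}

\begin{proof}
The field $h^{-1}(\partial_{\theta_i}\Phi_\theta)\circ\Phi_{-\theta}$ is tangent, depends smoothly on $h\theta$, and equals $\bxi_i$ at $h\theta=0$. By Lemma~\ref{fields}(i) and the inversion of a matrix close to the identity,
\[
h(\bxi_i\cdot\nabla f)^\theta=\sum_j\big(\delta_{ij}+c_{ij}(h\theta,x)\big)\partial_{\theta_j}f^\theta,
\]
where the $c_{ij}$ are smooth and $c_{ij}(0,x)=0$. Multiply by $(1-|\theta|^2)/2$ and integrate by parts in $\theta$. For any $f_1,\dots,f_N\in C^1(\overline\Omega)$ we obtain
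\begin{equation}\label{ibp}
\Big|\sum_i\fint\theta_if_i^\theta\dd\theta\Big|\le Ch\Big(\Big\|\sum_i\bxi_i\cdot\nabla f_i\Big\|_\infty+\sum_i\|f_i\|_\infty\Big).
\end{equation}

Let $\W\bu:=\nabla\bu-\D\bu$, and let $[\cdot,\cdot]$ be the commutator of matrices. Differentiating $\Phi^*_\theta\bu$ and using $\|\bu\|_{C^1}\le C\Lambda$, we find
\begin{gather*}
\D\A\bu=\langle\D\bu\rangle+h\sum_i\fint\theta_i\mathbb E_i^\theta\dd\theta+O(h^2\Lambda),\\
\mathbb E_i:=[\D\bu,\W\bxi_i]+[\W\bu,\D\bxi_i]-(\bu\cdot\nabla)\D\bxi_i .
\end{gather*}
In $\sum_i\bxi_i\cdot\nabla\mathbb E_i$, the coefficient of $\nabla\W\bu$ is $\sum_i\bxi_i\otimes\D\bxi_i$. By Lemma~\ref{fields}(ii), it is $y$ times a smooth tensor. The entries of $\nabla\W\bu$ are linear combinations of those of $\nabla\D\bu$, and the fields $y\be_l$ are tangent. So by Lemma~\ref{fields}(i) there are smooth fourth-order tensors $\mathcal C_i$, depending only on $\Omega$, such that
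\[
\sum_i\bxi_i\cdot\nabla\big(\mathbb E_i-\mathcal C_i\D\bu\big)=O(\Lambda).
\]
By \eqref{ibp} we may replace $\mathbb E_i$ by $\mathcal C_i\D\bu$ in the formula for $\D\A\bu$. Freezing $\mathcal C_i$ at $x$ and using $\fint\theta_i\dd\theta=0$, we arrive at
\[
|\D\A\bu-\langle\D\bu\rangle|\le Ch\mathcal V+Ch^2\Lambda,\qquad\mathcal V^2:=\langle|\D\bu|^2\rangle-|\langle\D\bu\rangle|^2 .
\]
Since $\D\bu$ is bounded, $|\D\A\bu|^2\le|\langle\D\bu\rangle|^2+Ch\mathcal V+Ch^2\Lambda$. It remains to use $Ch\mathcal V\le\mathcal V^2+C^2h^2$.
\end{proof}

\begin{lemma}\label{work}
$\displaystyle\int_0^Tg_t(\bv-\A\bv)\dd t\le C\eps\Lambda$.
\end{lemma}

\begin{proof}
By \eqref{korn}, $\|\bv^\theta-\bv\|_4\le Ch$ and $\|\bv^\theta-\bv\|_\infty\le Ch\Lambda$. Hence
\[
\A\bv-\langle\bv\rangle=-h\fint[\nabla\bxi_\theta](\bv^\theta-\bv)\dd\theta+O(h^2)=O(h^2\Lambda)
\]
uniformly, and it suffices to consider $g_t(\bv-\langle\bv\rangle)$. Preservation of volume gives
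\[
(\vc z,\bv-\langle\bv\rangle)=\frac12\fint(\vc z-\vc z^\theta,\bv-\bv^\theta)\dd\theta\qquad\text{for }\vc z\in L^2 .
\]
For $\vc z=-\partial_t\bv$, the time integral of this is at most $\frac14\fint\|\bv_0-\bv_0^\theta\|_2^2\dd\theta\le Ch^2$. For $\vc z=[\nabla\bv]\bv$ we have
\[
\vc z-\vc z^\theta=[\nabla\bv](\bv-\Phi_\theta^*\bv)+[\nabla(\bv-\bv^\theta)]\Phi_\theta^*\bv .
\]
The first term is $O(h)$ in $L^2$. The second is orthogonal to $\bv-\bv^\theta$ because $\Phi_\theta^*\bv\in V$. So the convective term contributes $O(h^2)$.

Finally, the surface Jacobian of $\Phi_\theta$ has the $\theta$-average $1+O(h^2)$. Therefore
\[
-(\bv,\bv-\langle\bv\rangle)_{\partial\Omega}\le\frac12\int_{\partial\Omega}\big(\langle|\bv|^2\rangle-|\bv|^2\big)\le Ch^2 .\qedhere
\]
\end{proof}

\subsection{The size of the concentration set}
In case (C) let $\A$ and $\langle\cdot\rangle$ be the identity, so that Lemmas~\ref{along} and~\ref{work} hold trivially. In both cases put
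\[
d_\eps:=\langle\omega_\eps*d^2\rangle^{1/2}\in[m,M).
\]
Lemmas~\ref{across} and~\ref{along} give $|\D\A\bv_\eps|\le d_\eps+C\eps\Lambda$. Since $F$ is convex and $F'(d)=|\St|$,
\[
\St\cdot(\D\A\bv_\eps-\D\bv)\le F(d_\eps)-F(d)+C\eps\Lambda|\St| .
\]
The function $s\mapsto F(\sqrt s)$ is convex too, because $\nu$ is nondecreasing. Jensen's inequality and \eqref{mass} give $\int_\Omega F(d_\eps)\le(1+C\eps)\int_\Omega F(d)$, where $F(d)\le M|\St|$. Combining these facts with \eqref{Sigma} and \eqref{veps}, we obtain
\begin{equation}\label{key}
0\le\int(M-d_\eps)\dd|\Sigma|\le\ell_t(\bv-\A\bv_\eps)+C\eps\Lambda\mathcal N(t)\le g_t(\bv-\A\bv)+C\eps\Lambda\mathcal N(t).
\end{equation}

The right-hand side is measurable in $t$ and nonnegative. By Lemma~\ref{work} its integral is at most $C\eps\Lambda$. Let $\eps\to0$ along a sequence, and apply Fatou's lemma first in $t$ and then with respect to $|\Sigma_t|$. For a.a.\ $t$ and $|\Sigma_t|$-a.a.\ $x$ we get
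\begin{equation}\label{liminf}
\liminf_{\eps\to0}\eps^{\kappa-1}\big(M^2-d_\eps^2(x)\big)<\infty .
\end{equation}
By \eqref{nu}, the function $\varrho:=(M^2-d^2)^{-1/a}$ is integrable. Jensen's inequality gives
\begin{equation}\label{jensen}
(M^2-d_\eps^2)^{-1/a}\le\langle\omega_\eps*\varrho\rangle .
\end{equation}

Consider case (B). At each $x\in\overline\Omega$ there are $i,j$ with $|\bxi_i(x)\times\bxi_j(x)|\ge c>0$. The map $(\theta_i,\theta_j)\mapsto\Phi_\theta(x)$ then multiplies distances by at least $ch$. So the set of $\theta$ for which $\Phi_\theta(x)$ lies in a given ball of radius $\eps$ has measure at most $C\eps^2/h^2$. Consequently
\[
\langle\omega_\eps*\varrho\rangle(x)\le Ch^{-4}\int_{B(x,Ch)}\varrho .
\]
By \eqref{liminf} and \eqref{jensen}, the left-hand side is at least $c(x)h^{-2(1-\kappa)/a}\ge c(x)h^{-3}$ along a subsequence. Thus
\begin{equation}\label{density}
\limsup_{r\to0}\frac1r\int_{B(x,r)}\varrho>0\qquad\text{for }|\Sigma|\text{-a.a. }x .
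\end{equation}
In case (C), $\omega_\eps*\varrho$ is at most $C\eps^{-2}$ times the integral of $\varrho$ over a planar disc of radius $\eps$. Along a subsequence it is at least $c(x)\eps^{-1/a}\ge c(x)\eps^{-1}$. So \eqref{density} holds with planar discs.

For an integrable function in dimension at least two, the set of points satisfying \eqref{density} is $\mathcal H^1$-null, see \cite[Section 2.4.3]{EG}. We have shown that \emph{$\Sigma$ is carried by a set $E$ with $\mathcal H^1(E)=0$.}

\subsection{Removal of the concentration set}
In the interior, the next step is a simple instance of the dimension bounds for measures satisfying a differential constraint, cf.\ \cite{ADHR}. We argue directly in order to include the wall.

Let $\vc A$ be a smooth field supported in a small ball, and put $\bph_j:=\curl(H_j\vc A)$. We will choose smooth functions $H_j\to0$ in $C^1$ whose Hessians are bounded, converge at every point, and tend to zero a.e. We have $\bph_j\in V$ if $H_j$ vanishes on the wall or if $\vc A$ is supported in $\Omega$. Then $\ell_t(\bph_j)\to0$ by dominated convergence, and hence
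\begin{equation}\label{test}
\int\Big(\lim_j\D\bph_j\Big)\cdot\mathrm d\Sigma=0,\qquad\text{where}\quad\lim_j\partial_l\bph_j=\lim_j(\partial_l\nabla H_j)\times\vc A .
\end{equation}

Fix a vector $\be$, put $s:=x\cdot\be$, and let $Z\subset\R$ be a compact null set. Choose smooth $\psi_j$ with $0\le\psi_j'\le1$, $\psi_j'\to1_Z$ pointwise, and $\|\psi_j\|_\infty\le\|\psi_j'\|_1\to0$. The projection of $E$ by $s$ is a null set. By inner regularity, the factor $1_Z(s)$ can therefore be dropped in the identities obtained below. We make three choices.

\emph{In the interior}, take $H_j:=\int_0^s\psi_j$ and $\vc A$ supported in $\Omega$. The limit in \eqref{test} is $1_Z(s)\,(\be\times\vc A)\odot\be$. The matrices $\bet\odot\be$ with $\bet\perp\be$ span the traceless symmetric matrices, and finitely many $\be$ suffice. So $\Sigma$ vanishes in $\Omega$.

\emph{For the shear on the wall}, take $H_j:=j^{-2}H(jy)$, where $H\in C_c^\infty(\R)$ equals $r^2/2$ near $r=0$. The limit is $1_{\partial\Omega}(\bn\times\vc A)\odot\bn$. So $\Sigma$ is orthogonal to $\bet\odot\bn$ for every tangential $\bet$.

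\emph{For the remaining components}, take an even mollifier $k$ on $\R$ and
\[
H_j:=y\int_\R\psi_j(s-yr)k(r)\dd r .
\]
Regard this as a function of $(s,y)$. Its first derivatives are bounded by $C\|\psi_j'\|_1$. After an integration by parts in $r$, its second derivatives are bounded by $C\min\{1,\|\psi_j'\|_1/y\}$. At $y=0$ they are $\partial_{ss}H_j=\partial_{yy}H_j=0$ and $\partial_{sy}H_j=\psi_j'(s)$. The limit in \eqref{test} is therefore
\[
-1_{\partial\Omega}1_Z(s)\big((\bn\times\vc A)\odot\be+(\be\times\vc A)\odot\bn\big).
\]
With $\bet:=\bn\times\vc A$ and the previous step, we see that $\Sigma$ is orthogonal to $\bet\odot\mathbb P\be-(\bet\cdot\be)\bn\otimes\bn$. These matrices and the matrices $\bet\odot\bn$ together span the traceless symmetric matrices. Hence $\Sigma=0$.

In case (C) we take $\be\perp\be_3$, and $\vc A$ independent of $x_3$ and supported over a small disc. The matrices obtained then span the traceless symmetric matrices with vanishing $33$-entry. Again $\Sigma=0$.

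It follows that $\ell_t(\bv_\eps)=0$, and letting $\eps\to0$ gives $\ell_t(\bv)=0$. This completes the proof of Theorem~\ref{main}.

\section{Proof of non-existence}\label{s6}

Let $a>1$, so that $F_*:=F(M)<\infty$. Suppose that $\bv$ is a weak solution in a smooth pipe with $\bv_0=w_0(x_1,x_2)\be_3$. By uniqueness it does not depend on $x_3$. Testing by $(v_1,v_2,0)$ shows that the $L^2$-norm of this field does not increase. Hence $\bv=w(t,x_1,x_2)\be_3$.

Put $M_*:=\sqrt2M$ and $\Psi(P):=F(|P|/\sqrt2)\in[0,F_*]$ for $|P|\le M_*$. Then $|\nabla w|<M_*$, and
\[
\bq:=\nabla\Psi(\nabla w)=\tfrac12\nu(|\nabla w|/\sqrt2)\nabla w
\]
is integrable. For a.a.\ $t$,
\begin{equation}\label{scalar}
\int_\cO\partial_tw\,\phi+\int_\cO\bq\cdot\nabla\phi+\gamma\int_{\partial\cO}w\phi=0\qquad\text{for all Lipschitz }\phi .
\end{equation}
By convexity,
\begin{equation}\label{convex}
\bq\cdot(P-\nabla w)\le\Psi(P)-\Psi(\nabla w)\quad\text{for }|P|\le M_*,\qquad\text{so that}\quad M_*|\bq|\le\bq\cdot\nabla w+F_* .
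\end{equation}

\subsection{An inequality of Pohozaev type}
The field in the next lemma need not be tangent to the wall. This is where the integrability of the stress is decisive.

\begin{lemma}\label{poh}
For a.a.\ $t$ and every smooth $\bxi:\R^2\to\R^2$,
\[
\int_\cO\nabla w\cdot[\nabla\bxi]\bq\le F_*\Big(\int_\cO|\di\bxi|+\int_{\partial\cO}|\bxi\cdot\bn|\Big)+M_*\Big(\int_\cO|\bxi||\partial_tw|+\gamma\int_{\partial\cO}|\bxi||w|\Big).
\]
\end{lemma}

\begin{proof}
Extend $w$ evenly across $\partial\cO$, so that $|\nabla w|\le M_*+C\operatorname{dist}(\cdot,\cO)$. For small $\delta>0$ put
\[
w_\delta(x):=w(x-\delta\bxi(x)),\qquad P_\delta(x):=(\nabla w)(x-\delta\bxi(x)).
\]
Take $\phi=(w_\delta-w)/\delta$ in \eqref{scalar}. Then $|\phi|\le(M_*+C\delta)|\bxi|$ and
\[
\int_\cO P_\delta\cdot[\nabla\bxi]\bq=\frac1\delta\int_\cO\bq\cdot(P_\delta-\nabla w)+\int_\cO\partial_tw\,\phi+\gamma\int_{\partial\cO}w\phi .
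\]
Let $\cO_\delta$ be the set of $x\in\cO$ with $x-\delta\bxi(x)\in\cO$. By \eqref{convex}, the function $\bq\cdot(P_\delta-\nabla w)+\Psi(\nabla w)$ is at most $\Psi(P_\delta)$ on $\cO_\delta$, and at most $F_*+C\delta|\bq|$ on $\cO\setminus\cO_\delta$. Moreover,
\[
\int_{\cO_\delta}\Psi(P_\delta)\le\int_\cO\Psi(\nabla w)+\delta F_*\int_\cO|\di\bxi|+C\delta^2,\qquad|\cO\setminus\cO_\delta|\le\delta\int_{\partial\cO}|\bxi\cdot\bn|+C\delta^2 .
\]
Since $\bq\in L^1(\cO)$, we have $\int_{\cO\setminus\cO_\delta}|\bq|\to0$. Finally, $P_\delta\to\nabla w$ boundedly and in measure. Letting $\delta\to0$ proves the lemma.
\end{proof}

\subsection{Navier's slip}
We first choose a smooth domain $\cO$ in the unit disc and a Lipschitz function $\phi$ such that
\begin{equation}\label{tail}
|\nabla\phi|\le1,\qquad\int_\cO\phi=0,\qquad\fint_{\partial\cO}\phi\ge3 .
\end{equation}
Take a smooth simple arc of length $20$ that leaves the disc $\{|x|\le1/2\}$ along a radial segment and then stays in $\{1/2<|x|<1\}$. Let $\cO$ be the union of the open disc and a thin neighbourhood of the arc, with the boundary smoothed. Let $\phi$ be zero on the disc and half the arclength parameter along the tail. As the width tends to zero, the mean of $\phi$ over $\cO$ tends to $0$, and its mean over $\partial\cO$ tends to $200/(40+\pi)>4$. Fixing a small width and subtracting the mean gives \eqref{tail}.

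Let $\gamma>0$ and $w_0=U>0$. We may assume $T\le1$. Testing \eqref{scalar} by $(w-U)_+$ and by $w_-$ gives $0\le w\le U$. Next, test the difference of the equations at times $t+\delta$ and $t$ by $(w(t+\delta)-w(t))_+$, which vanishes at $t=0$. This gives $\partial_tw\le0$. Taking the test function $1$, we get
\[
I(t):=\gamma\int_{\partial\cO}w=-\ddt\int_\cO w=\int_\cO|\partial_tw| .
\]
Lemma~\ref{poh} with $\bxi=x$, together with \eqref{convex}, yields $\int_\cO|\bq|\le C+2I$. Here and below $C$ is independent of $U$ and $T$.

The oscillation of $w(t)$ over $\cO$ is bounded by $C$. Hence \eqref{tail} gives $|\int_\cO w\phi|\le C$ and $\gamma\int_{\partial\cO}w\phi\ge3I-C$. Inserting $\phi$ into \eqref{scalar}, we find
\[
\ddt\int_\cO w\phi+3I-C\le\int_\cO|\bq|\le C+2I .
\]
Therefore $\int_0^TI\le C$. So the mean of $w$ stays above $U-C$, which in turn gives $I\ge\gamma\mathcal H^1(\partial\cO)(U-C)$. Integrating this over $(0,T)$, we conclude that $UT\le C$. This proves Theorem~\ref{counter}(i).

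\subsection{Perfect slip}
Let $\gamma=0$, and let $\eta,\eps>0$ be small. The smooth domain $\cO$ now consists of two chambers joined by a hairpin:
\begin{itemize}
\item in $\{0<x_1\le1\}$ it is the pair of arms $A:=(0,1]\times\{\eps<|x_2|<2\eps\}$;
\item in $\{x_1>1\}$ it is a bend of fixed shape, scaled by $\eps$, that joins the arms;
\item in $\{x_1\le0\}$ it consists of a chamber in $\{x_2>0\}$ attached to the upper arm, and of its mirror image.
\end{itemize}
We require the upper chamber to contain the triangle with vertices $(0,\frac32\eps)$, $(-1,\frac32\eps)$ and $(-1,1+\frac32\eps)$.

Choose a smooth $\psi$ with $\psi=M_*-\eta$ on $(-\infty,0]$, $\psi=0$ on $[1,\infty)$ and $\max|\psi'|<M_*$. Put $w_0:=\operatorname{sgn}(x_2)\psi(x_1)$. This function is smooth on $\overline\cO$, and $\int_\cO\Psi(\nabla w_0)\le2\eps F_*$. In what follows, $C$ may depend on $T$ but not on $\eta$ or $\eps$.

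Test \eqref{scalar} by a backward difference quotient of $w$ in time, with $w:=w_0$ for $t<0$. By \eqref{convex}, this gives $\int_0^T\!\int_\cO|\partial_tw|^2\le2\eps F_*$. So there is a time $t$ at which Lemma~\ref{poh} holds and
\[
\int_\cO|\partial_tw|^2+\int_\cO|w-w_0|^2\le C\eps .
\]
On the two triangles $w-w_0$ is $M_*$-Lipschitz, so it tends to zero uniformly there as $\eps\to0$. Hence $w=\pm(M_*-\eta)+o(1)$ at the left ends of the two arms. The oscillation of $w$ over the bend is at most $C\eps$. It follows that $\fint_A|\partial_1w|\ge M_*-2\eta$ for small $\eps$. Since $|\partial_1w|<M_*$, we have $|\partial_1w|\ge M_*-4\eta$ on at least half of $A$. On that half,
\[
q_1\partial_1w\ge G(\eta):=\tfrac12\nu\big((M_*-4\eta)/\sqrt2\big)(M_*-4\eta)^2,
\]
and $q_1\partial_1w\ge0$ everywhere.

Take $\bxi=\chi(x_1)\be_1$, where $\chi$ is smooth and nondecreasing, $\chi=0$ on $(-\infty,0]$, $\chi=1$ on $[1,\infty)$, and $\chi'\ge1$ on an interval of length $3/4$. This field vanishes in the chambers and is tangent to the straight walls. Lemma~\ref{poh} gives
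\[
\frac\eps2G(\eta)\le\int_A\chi'q_1\partial_1w\le C\eps .
\]
But $G(\eta)\to\infty$ as $\eta\to0$. Choosing first $\eta$ and then $\eps$ small, we reach a contradiction. This proves Theorem~\ref{counter}(ii).

\section{Concluding remarks}

For $a<2/3$, the activated Euler fluid \eqref{law} generates a well-posed problem in every smooth container under each of the three standard boundary conditions, and the solution satisfies the energy equality. For $a>1$ this is false. In the examples of Theorem~\ref{counter} the variational solution still exists, but it loses more energy than \eqref{energy} accounts for. If $1<a\le2$, it satisfies the equations in the interior by Proposition~\ref{interior}. What fails is then the slip condition alone.

Our exponent $2/3$ comes from the possibility that the stress concentrates along a curve on the wall. The exponent $1$ comes from concentration on a piece of the wall of positive area. We expect that concentration along curves does not occur, so that (B) should hold for all $a\le1$. We have proved this only for axially invariant flows.

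\section{Appendix}

The function $\nu(s)=\sigma(1-m/s)_+(M^a-s^a)^{-1/a}$ vanishes on $[0,m]$, and it is nondecreasing and locally Lipschitz on $[0,M)$. Direct computation gives
\begin{equation}\label{nu}
(M-s)^{-1/a}\le C(1+\nu(s)),\qquad\nu'(s)\le C(1+\nu(s))^{1+a}.
\end{equation}
The second bound also holds for $\nu_n$, uniformly in $n$, and $\nu_n'=0$ on $(0,m)$. Since $\nabla\mu_n=\nu_n'(|\D^n|)\nabla|\D^n|$, it follows that
\begin{equation}\label{coerc}
\nabla\St^n\cdot\nabla\D^n=\mu_n|\nabla\D^n|^2+\nu_n'(|\D^n|)|\D^n|\,\big|\nabla|\D^n|\big|^2\ge\mu_n|\nabla\D^n|^2+\frac{c\,|\nabla\mu_n|^2}{(1+\mu_n)^{1+a}} .
\end{equation}
For symmetric matrices $\mathbb A$ and $\mathbb B$ with norms $r$ and $s$,
\begin{equation}\label{mono}
(\St_n(\mathbb A)-\St_n(\mathbb B))\cdot(\mathbb A-\mathbb B)=\big(r\nu_n(r)-s\nu_n(s)\big)(r-s)+\big(\nu_n(r)+\nu_n(s)\big)(rs-\mathbb A\cdot\mathbb B).
\end{equation}
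Both terms are nonnegative. The same identity holds for $\St$ and $\nu$ when $r,s<M$.

\begin{lemma}\label{matrix}
Let $\beta\in C_c^\infty(\R)$. The map $\mathbb X\mapsto\beta(\mathbb X)$ on symmetric matrices is $C^1$, and its derivative satisfies $|\mathrm d\beta(\mathbb X)[\mathbb Y]|\le\|\beta'\|_\infty|\mathbb Y|$. If $\mathbb Y$ commutes with $\mathbb X$, then $\mathrm d\beta(\mathbb X)[\mathbb Y]=\beta'(\mathbb X)\mathbb Y$.
\end{lemma}

\begin{proof}
We use the Daleckii--Krein formula \cite[Theorem V.3.3]{Bh}. In an orthonormal eigenbasis of $\mathbb X$ with eigenvalues $\lambda_i$, the derivative multiplies $Y_{ij}$ by $(\beta(\lambda_i)-\beta(\lambda_j))/(\lambda_i-\lambda_j)$, which is read as $\beta'(\lambda_i)$ if $\lambda_i=\lambda_j$. This gives the bound. If the matrices commute, the basis can be chosen so that $\mathbb Y$ is diagonal as well, which gives the last assertion.
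\end{proof}

\end{document}
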